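# A one-page proof of the structure theorem for the quantum Perron–Frobenius space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Jaffe, Liu and Wu proved that, under a support condition, the positive Perron–Frobenius eigenvectors of an $\mathfrak F$-positive element of a C\*-planar algebra form the positive cone of an explicit C\*-algebra, conjugated by the square root of one eigenvector. We prove this theorem, in all three of its forms, by expanding one square in the two-box space. The same computation gives a necessary and sufficient condition for the C\*-algebraic form to hold. We also give short proofs of the accompanying existence, uniqueness, commutation and error-correction results.

## 1. Introduction

### 1.1 The theorem

Let $\mathscr P$ be a C\*-planar algebra, with the conventions of [1]. Fix a shading and put $M=\mathscr P_{1,\pm}$ and $N=\mathscr P_{2,\mp}$. Both are finite-dimensional C\*-algebras. We write $S^+$ for the positive elements of a set $S$, and $\mathcal R(a)$ for the range projection of $a$.

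An element $a\in M$ gives two elements of $N$. Placed on the right string, it is again denoted by $a$. Rotated by $180^\circ$ and placed on the left string, it is denoted by $\bar a$. Let $L:N\to M$ be the map that closes the left string. For $Y\in N^+$ put
$$\Phi_Y(a)=L(\bar aY).$$
This is the convolution $a*Y$ of [1]. The *exchange algebras* of $Y$ are
$$\mathcal A(Y)=\{a\in M:\bar aY=aY\},\qquad \mathcal B(Y)=\{a\in M:Y\bar a=Ya\},\qquad \mathcal C(Y)=\mathcal A(Y)\cap\mathcal B(Y).$$

Let $x\in\mathscr P_{2,\pm}$ be *$\mathfrak F$-positive*, meaning that its Fourier transform $X=\hat x$ lies in $N^+$. Let $r$ be the spectral radius of $x$, and put
$$\Phi=\Phi_X,\qquad \mathcal E=\{y\in M:\Phi(y)=ry\}.$$
Since $\mathcal E^+$ is closed under addition, the range projections of its elements have a largest member $p$. Let $\zeta$ be **any** element of $\mathcal E^+$ with $\mathcal R(\zeta)=p$, and let $s=\zeta^{1/2}$. The inverses of $s$ and $\zeta$ are taken in $pMp$. Put
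$$X_p=(\bar p\,p)\,X\,(\bar p\,p),\qquad X_\zeta=(\bar s\,s^{-1})\,X\,(\bar s\,s^{-1}).$$
These are the Fourier transforms of the elements $x_p$ and $x_\zeta$ of [1]. Write $\mathcal A_p=\mathcal A(X_p)$, $\mathcal B_p=\mathcal B(X_p)$ and $\mathcal C_\zeta=\mathcal C(X_\zeta)$.

The hypothesis of [1] is the following.

> **(H)** There is a positive $y_1\in\mathscr P_{1,\mp}$ with $X*y_1=ry_1$ whose $180^\circ$ rotation $h\in M$ satisfies $p\wedge\mathcal R(h)^\perp=0$.

**Theorem 1** ([1, Theorems 5.11, 5.14, 5.15]). *Assume* (H). *Then*
$$\mathcal E^+=\zeta^{1/2}\,\mathcal C_\zeta^+\,\zeta^{1/2},\tag{1}$$
*and*
$$\mathcal E^+=\{v\zeta v^*:v\in\mathcal A_p\}=\{v^*\zeta v:v\in\mathcal B_p\}=(\mathcal A_p\zeta)^+=(\zeta\mathcal B_p)^+.\tag{2}$$

In [1], $\zeta$ is one particular eigenvector, defined by a limit. Proposition 5 checks that this choice is among those allowed here.

### 1.2 Previous work

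The only earlier proof of Theorem 1 that I know is the original one. It reaches (1) through nine preliminary results:

- It constructs $\zeta$ from the Laurent expansion of a resolvent and an analysis of the pole order (Proposition 3.1, Lemma 5.1, Proposition 5.2).
- It proves that $\zeta$ commutes with the exchange algebra (Theorem 5.4).
- It determines which range projections satisfy the exchange relations (Lemmas 5.5 and 5.6, Corollary 5.7).
- It classifies the extreme eigenvectors and reassembles the cone from them (Propositions 3.13 and 5.8).

The theorem is surveyed in [2]. Related results have since been obtained for bimodule maps on subfactors [3] and for symmetric completely positive maps on matrices [4].

For quantum channels on matrices, the structure of the fixed points is older; see Lindblad [5], Arias, Gheondea and Gudder [6], Kribs [7], Blume-Kohout, Ng, Poulin and Viola [8], and Wolf [9]. The proof in [8] first identifies the fixed points of the adjoint channel with the commutant of the Kraus operators. It then decomposes that algebra into matrix blocks, finds the block form of the Kraus operators, and recovers the fixed points of the channel itself.

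### 1.3 What is new

We prove (1) by expanding
$$L\big((\bar c-c)\,X_\zeta\,(\bar c-c)\big),\qquad c=\zeta^{-1/2}y\zeta^{-1/2},$$
into four terms. Formula (2) follows by a change of variable. The whole proof is Section 3.

The idea of expanding a square comes from the channel literature, where one expands $\sum_i[c,K_i]^*[c,K_i]$ over Kraus operators $K_i$ [5, 6, 8]. The contribution here is to form the square directly on the two-box, where its vanishing is exactly the required exchange relation.

This removes all nine preliminary results above. It is also shorter than a reduction to the channel theory. Such a reduction needs complete positivity, a Kraus decomposition and the commutator argument. It must then still lift a relation for $\Phi_Y$ to a relation for $Y$, although $\Phi_Y$ does not in general determine $Y$. Our proof needs none of these steps. It also uses no Schwarz inequality, ergodic projection or block decomposition.

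We further obtain the following strengthening of Theorem 1.

**Theorem 2.**

(a) *Without any hypothesis,*
$$\zeta^{1/2}\mathcal C_\zeta^+\zeta^{1/2}=\{y\in\mathcal E^+:\ y\zeta^{-1}y\in\mathcal E\}.$$
*Hence* (1) *holds if and only if $\mathcal E^+$ is closed under $y\mapsto y\zeta^{-1}y$.*

(b) *Under* (H), *the whole eigenspace is given by*
$$\mathcal E=\zeta^{1/2}\mathcal C_\zeta\zeta^{1/2}=\mathcal A_p\zeta=\zeta\mathcal B_p.$$

Part (a) is the planar counterpart of a known criterion for unital completely positive maps: a self-adjoint fixed point commutes with the Kraus operators exactly when its square is fixed (see [6]).

## 2. Planar rules

We use three standard properties of a C\*-planar algebra [10]. Let $a,b\in M$ and $z\in N$.

- **(P1)** The map $a\mapsto a$ is a unital \*-homomorphism $M\to N$, and $a\mapsto\bar a$ is a unital linear \*-anti-homomorphism. Their ranges commute.
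- **(P2)** $L(azb)=aL(z)b$ and $L(\bar az)=L(z\bar a)$.
- **(P3)** If $z\ge0$ then $L(z)\ge0$, and $L(z)=0$ only if $z=0$.

The first two are planar isotopies. The third is reflection positivity: a diagram glued to its mirror image is positive, and vanishes only if the diagram does. Indeed, $L(w^*w)$ is such a gluing, made from $w$ with one string bent around.

The Fourier transform turns products into convolutions, so $\Phi^n(a)=a*\widehat{x^n}$.

Let $Y\in N^+$. By (P1) and (P2),
$$L(a\,\bar b\;Y\;\overline{b'}\,a')=a\,\Phi_Y(bb')\,a'.\tag{3}$$
Taking $a=a'=1$ and $b'=b^*$ shows that $\Phi_Y$ is a positive map. In particular, it preserves adjoints.

If $a,b\in\mathcal A(Y)$, then $\overline{ab}\,Y=\bar b\,aY=abY$. So $\mathcal A(Y)$ is a unital algebra. Since $\mathcal B(Y)=\mathcal A(Y)^*$, the intersection $\mathcal C(Y)$ is a C\*-algebra.

Finally, for $v\in\mathcal A(Y)$ we have $L(\bar a\,\bar vY)=L(\bar a\,vY)$. This and its adjoint give
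$$\Phi_Y(va)=v\,\Phi_Y(a),\qquad \Phi_Y(av^*)=\Phi_Y(a)\,v^*.\tag{4}$$

## 3. Proof of Theorem 1

Let $\operatorname{tr}$ be the faithful trace on $M$, and put $\omega(a)=\operatorname{tr}(ah)$. This is the value of the closed diagram $a*y_1$. We use (H) only in the form
$$\omega\circ\Phi=r\omega,\qquad \omega(a)>0\ \text{ for every nonzero }a\in(pMp)^+.\tag{5}$$
The equality holds because $(a*X)*y_1=a*(X*y_1)$. For the inequality, $\omega(a)=0$ gives $a^{1/2}h^{1/2}=0$, so $\mathcal R(a)\le p\wedge\mathcal R(h)^\perp=0$.

Every positive element of $pMp$ is dominated by a multiple of $\zeta$. Hence $\Phi(pMp)\subseteq pMp$. Put $\Psi=\Phi_{X_\zeta}$. By (3),
$$\Psi(a)=s^{-1}\Phi(sas)s^{-1},\qquad\text{so}\qquad s\Psi(a)s=\Phi(sas),\qquad \Psi(1)=rp.$$

**Proof of (1).** If $c\in\mathcal C_\zeta$, then $\Psi(c)=c\Psi(1)=rcp$ by (4). Hence $\Phi(scs)=r\,scs$, and so $s\,\mathcal C_\zeta\,s\subseteq\mathcal E$.

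Conversely, let $y\in\mathcal E^+$. Then $y=scs$ with $c=s^{-1}ys^{-1}\in(pMp)^+$, and $\Psi(c)=rc$. Put $D=\bar c-c$, a self-adjoint element of $N$. By (3),
$$L(DX_\zeta D)=\Psi(c^2)-\Psi(c)c-c\Psi(c)+c\Psi(1)c=\Psi(c^2)-rc^2 .$$
This is a positive element of $pMp$. With $w=sc^2s=y\zeta^{-1}y$, we obtain
$$\boxed{\;s\,L(DX_\zeta D)\,s=\Phi(w)-rw.\;}\tag{6}$$
The functional $\omega$ vanishes on the right side, so $L(DX_\zeta D)=0$ by (5). By (P3), $DX_\zeta D=0$. Hence $DX_\zeta^{1/2}=0$, and therefore $DX_\zeta=0=X_\zeta D$. This says that $c\in\mathcal C_\zeta$. ∎

**Proof of (2).** Put $g=\overline{s^{-1}}\,s$, so that $X_p=gX_\zeta g$. For $b\in pMp$ and $v=sbs^{-1}$, rule (P1) gives
$$(\bar v-v)\,g=g\,(\bar b-b).$$
So if $b$ also lies in $\mathcal C_\zeta$, then $v\in\mathcal A_p$. Let $y=scs\in\mathcal E^+$ as above. The choice $b=c$ gives $y=v\zeta$, and the choice $b=c^{1/2}$ gives $y=v\zeta v^*$.

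Conversely, let $v\in\mathcal A_p$, and let $y$ be $v\zeta$ or $v\zeta v^*$. Since $\Phi_{X_p}(a)=\Phi(pap)$, formula (4) gives $\Phi(pyp)=ry$. If $r>0$, this forces $y\in pMp$, so $y\in\mathcal E$.

If $r=0$, then $x$ and $\Phi$ are nilpotent. The last nonzero term of $1,\Phi(1),\Phi^2(1),\dots$ lies in $\mathcal E^+$, so $\omega$ does not vanish on it. Since $\omega\circ\Phi=0$, that term is $1$. Thus $L(X)=\Phi(1)=0$, so $X=0$ and again $y\in\mathcal E=M$.

This proves the two descriptions involving $\mathcal A_p$. The other two follow from $\mathcal B_p=\mathcal A_p^*$. ∎

## 4. Proof of Theorem 2

**(a)** Neither the inclusion $s\,\mathcal C_\zeta\,s\subseteq\mathcal E$ nor the identity (6) used (H). If $y\in\mathcal E^+$ and $y\zeta^{-1}y\in\mathcal E$, then the right side of (6) is zero. As before, $y\in s\,\mathcal C_\zeta^+s$.

Conversely, let $y=scs$ with $c\in\mathcal C_\zeta^+$. Then $y\in\mathcal E^+$. Since $\bar pX_\zeta=X_\zeta=pX_\zeta$, we have $p\in\mathcal C_\zeta$. Hence $y\zeta^{-1}y=s(cpc)s\in\mathcal E$.

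**(b)** Section 3 shows that $s\,\mathcal C_\zeta\,s$ and $\mathcal A_p\zeta$ are linear subspaces of $\mathcal E$ containing $\mathcal E^+$. Taking adjoints, so is $\zeta\mathcal B_p$. It remains to show that $\mathcal E^+$ spans $\mathcal E$.

For $t>r$ put
$$T_t=(t-r)\sum_{n\ge0}t^{-n-1}\Phi^n=(t-r)(t-\Phi)^{-1}.\tag{7}$$
The series converges because $\Phi^n$ depends linearly on $x^n$. The map $T_t$ is positive, fixes $\mathcal E$ pointwise, and satisfies $\omega\circ T_t=\omega$.

Let $\varepsilon_t=(1+\|T_t(1)\|)^{-1}$ and $u_t=\varepsilon_tT_t(1)$. Along some sequence $t\downarrow r$, the pair $(u_t,\varepsilon_t)$ converges to a pair $(u,\varepsilon)$ with $\|u\|+\varepsilon=1$. Since $(t-\Phi)u_t=(t-r)\varepsilon_t1\to0$, we have $u\in\mathcal E^+$. Also $\omega(u)=\varepsilon\,\omega(1)$. If $\varepsilon$ were zero, (5) would give $u=0$, which is impossible. So $\varepsilon>0$.

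Let $y\in\mathcal E$ be self-adjoint with $\|y\|\le1$. Then
$$u+\varepsilon y=\lim\varepsilon_tT_t(1+y)\ge0,$$
so $y$ lies in the span of $\mathcal E^+$. Such elements $y$ span $\mathcal E$, because $\mathcal E$ is closed under adjoints. ∎

**Example.** In the spin model on three points, $M=\mathbb C^3$ and $\Phi$ can be any matrix with nonnegative entries. For $0\le\theta\le1$ take
$$\Phi(a_1,a_2,a_3)=(a_1,\ a_2,\ \theta a_1+(1-\theta)a_2).$$
Then $r=1$, and we may take $\zeta=p=1$. Since $\Phi(0,0,1)=0$, condition (5) fails, and so does (H). The cone $\mathcal E^+$ is closed under squaring exactly when $\theta\in\{0,1\}$. So (H) cannot be dropped from Theorem 1, although it is not necessary for (1).

## 5. The accompanying results

Nothing in this section is used in Section 3, and (H) is not assumed. The methods here are classical. The normalized resolvent is a standard tool for positive operators [11], and the uniqueness argument is the usual one for irreducible positive maps [12].

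**Proposition 3** (existence; [1, Proposition 3.1]). *There is a nonzero $\mathfrak F$-positive $z\in\mathscr P_{2,\pm}$ with $xz=zx=rz$. Moreover $\mathcal E^+\ne\{0\}$.*

*Proof.* The closed cone $K$ of $\mathfrak F$-positive elements contains $1$ and is closed under products. This is Liu's Schur product theorem [13]: the convolution of $a^*a$ and $b^*b$ is a diagram glued to its mirror image, and so is positive.

Let $\nu(z)$ be the trace norm of $\hat z$. The norm $\nu$ is additive on $K$. By equivalence of norms there is $\kappa>0$ with $\nu(x^n)\ge\kappa\|x^n\|\ge\kappa r^n$ for all $n\ge0$. For $t>r$, the resolvent $R_t=\sum_{n\ge0}t^{-n-1}x^n$ lies in $K$, and
$$\nu(R_t)=\sum_{n\ge0}t^{-n-1}\nu(x^n)\ge\frac{\kappa}{t-r}.$$
Let $z\in K$ be a limit point of $R_t/\nu(R_t)$ as $t\downarrow r$. Then $\nu(z)=1$. Divide $(t-x)R_t=R_t(t-x)=1$ by $\nu(R_t)$ and pass to the limit. This gives $xz=zx=rz$.

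Finally, $1*\hat z=L(\hat z)$ is positive and nonzero by (P3). It lies in $\mathcal E$ because $\hat z*\hat x=r\hat z$. ∎

Call $x$ *irreducible* if $0$ and $1$ are the only projections $q\in M$ with $\Phi(q)\le\lambda q$ for some $\lambda>0$.

**Proposition 4** (uniqueness; [1, Theorem 3.10]). *If $x$ is irreducible, then $\zeta$ is invertible and $\mathcal E=\mathbb C\zeta$.*

*Proof.* Let $y\in\mathcal E^+$ and $q=\mathcal R(y)$. Each of $y$ and $q$ is dominated by a multiple of the other, so $\Phi(q)\le\lambda q$ for some $\lambda>0$. Thus $y$ is zero or invertible. By Proposition 3, $\zeta$ is invertible.

For self-adjoint $y\in\mathcal E$, let $\mu$ be the largest eigenvalue of $s^{-1}ys^{-1}$. Then $\mu\zeta-y$ lies in $\mathcal E^+$ and is not invertible, so it is zero. Self-adjoint elements span $\mathcal E$. ∎

The eigenvector used in [1] is $\zeta_0=\lim_{t\downarrow r}T_t(p)$, with $T_t$ as in (7).

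**Proposition 5** (the canonical eigenvector; [1, §5.1 and Theorem 5.4]). *The limit $\zeta_0$ exists, lies in $\mathcal E^+$, and has range projection $p$. Both $p$ and $\zeta_0$ commute with $\mathcal C(X)$, and $\zeta_0\,\mathcal C(X)\subseteq\mathcal E$. If $\mathcal D\subseteq\mathcal C(X)$ is a full matrix algebra with unit $e$, then $e\zeta_0$ and $\mathcal D$ generate a copy of $C^*(e,e\zeta_0)\otimes\mathcal D$.*

*Proof.* Choose $\alpha,\beta>0$ with $\alpha\zeta\le p\le\beta\zeta$. Then $\alpha\zeta\le T_t(p)\le\beta\zeta$. So $T_t(p)$ is a rational function of $t$ that is bounded for $t>r$. It therefore has a limit $\zeta_0$, which obeys the same bounds. Since $(t-\Phi)T_t(p)=(t-r)p\to0$, we have $\zeta_0\in\mathcal E$.

By (4), conjugation by a unitary of $\mathcal C(X)$ commutes with $\Phi$. It therefore preserves $\mathcal E^+$, fixes $p$, and fixes $\zeta_0$. Unitaries span $\mathcal C(X)$, which proves the commutation statement. The inclusion $\mathcal C(X)\zeta_0\subseteq\mathcal E$ also follows from (4).

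Let $e_1,\dots,e_m$ be the minimal projections of $C^*(e,e\zeta_0)$. Each map $d\mapsto e_id$ is a nonzero homomorphism of the simple algebra $\mathcal D$, so it is injective. The generated algebra is thus $\bigoplus_ie_i\mathcal D\cong\mathbb C^m\otimes\mathcal D$. ∎

The error-correction application in [1] has a direct proof using the transpose channel [14]. The exact correctability of the algebra $\mathcal N$ below is due to Bény, Kempf and Kribs [15].

**Proposition 6.** *Let $\Lambda(a)=\sum_{i=1}^mK_iaK_i^*$ be trace preserving on $M_n(\mathbb C)$. Let $q\neq0$ be a projection, and put*
$$\mathcal N=\{qK_i^*K_jq:1\le i,j\le m\}'\cap qM_n(\mathbb C)q.$$
*There is a completely positive, trace-non-increasing map $\Gamma$ such that $\Theta=\Gamma\Lambda(q\,\cdot\,q)$ fixes $\mathcal N$ pointwise, has spectral radius $1$, and has canonical eigenvector $q$.*

*Proof.* Let $V$ be the row $(K_1q,\dots,K_mq)$, and let $\sigma=VV^*=\Lambda(q)$. Give $\Gamma$ the Kraus operators $F_j=qK_j^*\sigma^{-1/2}$, with the inverse taken on the range of $\sigma$. Then $\sum_jF_j^*F_j=\mathcal R(\sigma)\le1$, and
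$$\Theta(1)=\Theta(q)=\sum_jF_j\sigma F_j^*=\sum_jqK_j^*K_jq=q.$$
So $\Theta$ is a contraction with values in $qM_n(\mathbb C)q$ that fixes $q$. This gives its spectral radius and its canonical eigenvector.

The Kraus operators $F_jK_iq$ of $\Theta$ are the entries of $V^*(VV^*)^{-1/2}V=(V^*V)^{1/2}$. For $d\in\mathcal N$, the matrix $1_m\otimes d$ commutes with $V^*V$, and hence with its square root. Thus $\Theta(d)=d\,\Theta(1)=d$. ∎

This contains [1, Theorem 6.2], which asks for recovery on some matrix subalgebra of $\mathcal N$ with eigenvalue at least $\|\sum_i\mathcal R(K_iq)\|^{-1}$. That bound is at most $1$.

## References

1. L. Huang, A. Jaffe, Z. Liu, J. Wu, *The quantum Perron–Frobenius space*, arXiv:2305.18971.
2. L. Huang, *Quantum inequalities and their applications*, arXiv:2502.11732.
3. L. Huang, C. Jiang, Z. Liu, J. Wu, *Phase group categories of bimodule quantum channels*, arXiv:2411.02707.
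4. Z. Liu, Z. Zhao, *Topological orders from reflection positive frustration-free Hamiltonians*, arXiv:2510.20662.
5. G. Lindblad, *A general no-cloning theorem*, Lett. Math. Phys. 47 (1999), 189–196.
6. A. Arias, A. Gheondea, S. Gudder, *Fixed points of quantum operations*, J. Math. Phys. 43 (2002), 5872–5881.
7. D. W. Kribs, *Quantum channels, wavelets, dilations and representations of $\mathcal O_n$*, arXiv:math/0309390.
8. R. Blume-Kohout, H. K. Ng, D. Poulin, L. Viola, *Information preserving structures: a general framework for quantum zero-error information*, arXiv:1006.1358.
9. M. M. Wolf, *Quantum Channels & Operations: Guided Tour*, lecture notes, 2012.
10. V. F. R. Jones, *Planar algebras, I*, arXiv:math/9909027.
11. H. H. Schaefer, *Topological Vector Spaces*, Springer, 1971, Appendix.
12. D. E. Evans, R. Høegh-Krohn, *Spectral properties of positive maps on C\*-algebras*, J. London Math. Soc. (2) 17 (1978), 345–355.
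13. Z. Liu, *Exchange relation planar algebras of small rank*, Trans. Amer. Math. Soc. 368 (2016), 8303–8348.
14. H. Barnum, E. Knill, *Reversing quantum dynamics with near-optimal quantum and classical fidelity*, J. Math. Phys. 43 (2002), 2097–2106.
15. C. Bény, A. Kempf, D. W. Kribs, *Generalization of quantum error correction via the Heisenberg picture*, Phys. Rev. Lett. 98 (2007), 100502.
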